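\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}

\title[Simple Extensions and Unimodular Matrices]{Simple Extensions and Unimodular Polynomial Matrices by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Arora, Ram and Venkateswarlu counted the simple extensions of a simple linear transformation over a finite field to a domain of one more dimension. Their proof uses the Brunovsk\'y canonical form and an enumeration of coprime polynomials. We obtain their result from a single double count, using neither canonical forms nor polynomials. We then give self-contained derivations of its applications to splitting subspaces and to the probability that a matrix polynomial is unimodular.
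\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $\Fq$ is a field with $q$ elements, vector spaces are finite dimensional, and $|X|$ is the cardinality of a set $X$. We write $M_{n,k}(R)$ for the set of $n\times k$ matrices over a ring $R$, and $I_{n,k}$ for the first $k$ columns of the $n\times n$ identity matrix. A matrix of polynomials in $x$ over a field is \emph{unimodular} if its maximal minors are coprime.

Let $W$ be a subspace of a vector space $V$ and let $T:W\to V$ be linear. A subspace $X$ is \emph{$T$-invariant} if $X\subseteq W$ and $TX\subseteq X$. Following \cite[Def.~3.1]{zerokernel}, we call $T$ \emph{simple} if every $T$-invariant subspace is equal to $0$ or to $V$. For $0\neq W\neq V$, this amounts to the unimodularity of $xI_{n,k}-Y$, where $Y$ is the matrix of $T$ (Proposition~\ref{pr:hautus}). Building such a matrix column by column leads to the following question.

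\begin{question}
In how many ways can a simple linear transformation over $\Fq$ be extended to a simple linear transformation on a given subspace of one more dimension?
\end{question}

The answer is the main result of Arora, Ram and Venkateswarlu \cite[Lem.~2.10]{ARV}.

\begin{theorem}\label{th:main}
Let $W\subset U\subset V$ be vector spaces over $\Fq$ of dimensions $k$, $k+1$ and $n$, where $0\leq k<n-1$. Every simple linear transformation $T:W\to V$ has exactly $q^n-q^{k+1}$ simple extensions $S:U\to V$.
\end{theorem}

Three consequences are drawn in \cite{ARV}. The first is the formula of Lieb, Jordan and Helmke \cite[Thm.~1]{LJH} for the number of unimodular matrices of the form $xI_{n,k}-Y$. The second is the theorem of Chen and Tseng \cite[Cor.~3.4]{CT} on splitting subspaces. The third is a conjecture of Ram \cite[Conj.~4.1]{zerokernel} on unimodular matrix polynomials of arbitrary degree. Ram \cite{Ram24} later quoted Theorem~\ref{th:main} to reprove a formula of Bender, Coley, Robbins and Rumsey \cite{BCRR}. More recently \cite{Ram26} he has counted the extensions of an arbitrary $T$ to an operator in a given conjugacy class, by means of the similarity classification of partial maps and the theory of symmetric functions.

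The proof of Theorem~\ref{th:main} in \cite{ARV} passes from $T$ to a reachable pair of matrices and puts that pair in Brunovsk\'y form. Row and column operations over $\Fq[x]$ then reduce the problem to counting coprime tuples of polynomials, which is done by a separate recurrence. The proof given here needs none of these steps. We count the extensions that acquire a new invariant subspace, and find that there are $|U|$ of them whether or not $T$ is simple. This is Lemma~\ref{lem:main}, whose proof uses only the definitions above.

Our starting point is that the invariant subspaces of $S:U\to V$ all lie in $S^{-1}(U)$. This observation is classical. It underlies the chain of subspaces of Gohberg, Kaashoek and van Schagen \cite[Sec.~III.1]{GKS}, which Arora and Ram \cite{AR} used for enumeration. The closest earlier argument that we know is in \cite[Sec.~3]{zerokernel}, where Ram restricts $T$ to $W\cap TW$ and solves the resulting recurrence with the $q$-Vandermonde identity. That argument counts all simple maps on $W$, rather than the extensions of a given one. What we add is the double count in Lemma~\ref{lem:main}, which keeps $T$ fixed and leaves no sum to evaluate.

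Theorem~\ref{th:main} is proved at the start of Section~\ref{sec:simple}. The rest of the paper derives the three consequences. There we follow the reductions in \cite{ARV} and \cite{Ram24}, and supply direct proofs of the auxiliary facts that they require.

\section{Extensions of Linear Transformations}\label{sec:simple}
All extensions are understood to be linear.

\begin{lemma}\label{lem:main}
Let $W\subset U\subseteq V$ be vector spaces over $\Fq$ with $\dim U=\dim W+1$, and let $T:W\to V$ be any linear transformation. Exactly $|U|$ extensions $S:U\to V$ of $T$ have an invariant subspace not contained in $W$.
\end{lemma}

\begin{proof}
Call these extensions \emph{bad} and let $N$ be their number. We use induction on $\dim V$. If $U=V$, and in particular if $\dim V=1$, then all $|U|$ extensions are bad because they leave $U$ invariant. So let $U\neq V$ and put $W_0=\{w\in W:Tw\in U\}$. We count in two ways the pairs
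\[
(S,u)\qquad\text{with $S$ bad,}\quad u\in U\setminus W,\quad Su\in U.
\]

Fix a bad $S$. The subspace $S^{-1}(U)$ contains every $S$-invariant subspace, so it is not contained in the hyperplane $W$ of $U$. It meets $W$ in $W_0$, and therefore has $q|W_0|$ elements. This gives $(q-1)|W_0|$ choices for $u$.

Now fix one of the $(q-1)|W|$ vectors $u\in U\setminus W$ and put $U_0=W_0\oplus\Fq u$. Restriction to $U_0$ is a bijection from the extensions $S$ of $T$ with $Su\in U$ to the extensions $S_0:U_0\to U$ of $T|_{W_0}$, since each is specified by choosing the image of $u$ freely in $U$. As $S^{-1}(U)=U_0$, the maps $S$ and $S_0$ have the same invariant subspaces. As $U_0\cap W=W_0$, the map $S$ is bad if and only if $S_0$ has an invariant subspace not contained in $W_0$. The induction hypothesis for $W_0\subset U_0\subseteq U$ gives $|U_0|=q|W_0|$ choices for $S$.

Thus $N\cdot(q-1)|W_0|=(q-1)|W|\cdot q|W_0|$, and $N=q|W|=|U|$.
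\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $T$ is simple, no extension $S:U\to V$ has a nonzero invariant subspace inside $W$. Since $U\neq V$, it follows that $S$ fails to be simple precisely when it has an invariant subspace not contained in $W$. By Lemma~\ref{lem:main}, this happens for $q^{k+1}$ of the $q^n$ extensions.
\end{proof}

Restrictions of simple maps are simple. We may therefore enlarge the domain one dimension at a time along a fixed chain of subspaces, which gives the following.

\begin{corollary}\label{cor:steps}
Let $W\subseteq U\subset V$ be vector spaces over $\Fq$ of dimensions $k\leq r<n$. A simple map $W\to V$ has exactly $\prod_{j=k+1}^{r}(q^n-q^j)$ simple extensions $U\to V$.
\end{corollary}

For the applications we pass to matrices. Let $e_1,\ldots,e_n$ be the standard basis of $F^n$, where $F$ is a field. We identify $Y\in M_{n,k}(F)$, for $k\leq n$, with the map $\langle e_1,\ldots,e_k\rangle\to F^n$ that sends $e_i$ to the $i$th column of $Y$. The next statement is a form of the Hautus test \cite{Hautus}; see also \cite[Prop.~2.3]{ARV}.

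\begin{proposition}\label{pr:hautus}
Let $0<k<n$. A matrix $Y\in M_{n,k}(F)$ is simple if and only if $xI_{n,k}-Y$ is unimodular.
\end{proposition}

\begin{proof}
Let $A$ consist of the first $k$ rows of $Y$ and $C$ of the remaining rows. The $Y$-invariant subspaces are the $A$-invariant subspaces of $\ker C$, and the largest of them is $\bigcap_{i\geq0}\ker CA^i$. Enlarging the field changes neither the dimension of this space nor the greatest common divisor of the minors, so we may take $F$ to be algebraically closed. A nonzero invariant subspace now exists if and only if an invariant line exists, that is, if and only if $\lambda I_{n,k}-Y$ has a nonzero kernel for some $\lambda\in F$. This says that the maximal minors of $xI_{n,k}-Y$ have a common root.
\end{proof}

Taking $W=0$ in Corollary~\ref{cor:steps}, we recover the formula of Lieb, Jordan and Helmke.

\begin{corollary}
For $0<k<n$, there are exactly $\prod_{j=1}^{k}(q^n-q^j)$ matrices $Y\in M_{n,k}(\Fq)$ with $xI_{n,k}-Y$ unimodular.
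\end{corollary}

\begin{remark}\label{rem:shift}
The next two sections apply Corollary~\ref{cor:steps} to the shift
\[
J_{n,m}:\langle e_1,\ldots,e_{n-m}\rangle\to\Fq^n,\qquad e_i\mapsto e_{i+m},
\]
where $1\leq m\leq n$. This map strictly increases the position of the last nonzero coordinate of a nonzero vector. Hence it has no nonzero invariant subspace and is simple.
\end{remark}

\section{Splitting Subspaces}
The following notion is due to Niederreiter \cite{Nied}, who asked for the number of such subspaces.

\begin{definition}
Let $m,d$ be positive integers and let $\alpha\in\F_{q^{md}}$. An $\Fq$-subspace $W$ of $\F_{q^{md}}$ of dimension $m$ is \emph{$\alpha$-splitting} if $\F_{q^{md}}$ is the direct sum of $W,\alpha W,\ldots,\alpha^{d-1}W$.
\end{definition}

To count them we must extend a simple map to the whole space. For the last step of this extension, \cite{ARV} and \cite{Ram24} appeal to a theorem of Wimmer \cite{Wimmer}. The case that is needed can be checked directly.

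\begin{lemma}\label{lem:last}
Let $H$ be a hyperplane in an $n$-dimensional vector space $V$ and let $T:H\to V$ be simple. Each monic polynomial of degree $n$ is the characteristic polynomial of exactly one operator on $V$ extending $T$.
\end{lemma}

\begin{proof}
Let $A$ be any operator extending $T$. The $n-1$ linear conditions $v,Av,\ldots,A^{n-2}v\in H$ have a solution $v\neq0$. Put $v_i=A^iv$, so that $Tv_i=v_{i+1}$ for $0\leq i\leq n-2$. If $v_j\in\langle v_0,\ldots,v_{j-1}\rangle$ for some $1\leq j\leq n-1$, then this span would be a nonzero $T$-invariant subspace of $H$. Hence $v_0,\ldots,v_{n-1}$ is a basis of $V$ whose first $n-1$ members span $H$. In this basis the extensions of $T$ are exactly the companion matrices of the monic polynomials of degree $n$.
\end{proof}

The next result is \cite[Lem.~2.7]{Ram24}. Its case $T=J_{n,m}$ is \cite[Thm.~3.9]{ARV}, which counts block companion matrices when $m$ divides $n$.

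\begin{theorem}\label{th:fiber}
Let $W\subset V$ be vector spaces over $\Fq$ of dimensions $k<n$, let $T:W\to V$ be simple, and let $f\in\Fq[x]$ be monic and irreducible of degree $n$. Exactly $\prod_{j=k+1}^{n-1}(q^n-q^j)$ operators on $V$ extend $T$ and have characteristic polynomial $f$.
\end{theorem}

\begin{proof}
Fix a hyperplane $H\supseteq W$. An operator with characteristic polynomial $f$ is simple, because a nonzero proper invariant subspace would give a proper factor of $f$. Its restriction to $H$ is therefore simple. By Lemma~\ref{lem:last}, restriction to $H$ is a bijection from the operators in question to the simple extensions $H\to V$ of $T$. Corollary~\ref{cor:steps} counts the latter.
\end{proof}

We now obtain the formula conjectured by Ghorpade and Ram \cite[Conj.~5.5]{GR} and proved by Chen and Tseng \cite{CT}. As explained in \cite{Ram24}, it also follows from the earlier work \cite{BCRR}. The passage between subspaces and block companion matrices in the proof below is known; see \cite{GR}.

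\begin{corollary}[Splitting Subspace Theorem]
If $\F_{q^{md}}=\Fq(\alpha)$, then the number $\sigma$ of $m$-dimensional $\alpha$-splitting subspaces is
\[
\sigma=\frac{q^{md}-1}{q^m-1}\,q^{m(m-1)(d-1)}.
\]
\end{corollary}

\begin{proof}
Put $n=md$ and $K=\F_{q^n}$, and let $f$ be the minimal polynomial of $\alpha$ over $\Fq$. The rule $g(e_{jm+i})=\alpha^jw_i$, for $1\leq i\leq m$ and $0\leq j<d$, matches the ordered bases $(w_1,\ldots,w_m)$ of splitting subspaces with the linear isomorphisms $g:\Fq^n\to K$ for which $g^{-1}\alpha g$ extends $J_{n,m}$. Each operator $g^{-1}\alpha g$ has characteristic polynomial $f$. Conversely, an operator $C$ with characteristic polynomial $f$ makes $\Fq^n$ a one-dimensional $K$-vector space on which $\alpha$ acts as $C$. Then $C=g^{-1}\alpha g$ precisely when the isomorphism $g$ is $K$-linear, and there are $q^n-1$ such $g$. By Remark~\ref{rem:shift} and Theorem~\ref{th:fiber},
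\begin{align*}
\sigma\prod_{i=0}^{m-1}(q^m-q^i)&=(q^n-1)\prod_{j=n-m+1}^{n-1}(q^n-q^j)\\
&=(q^n-1)\,q^{(n-m)(m-1)}\prod_{i=1}^{m-1}(q^m-q^i).
\end{align*}
Cancelling the common factors gives the formula.
\end{proof}

\section{Random Unimodular Polynomial Matrices}
We end with the statement conjectured in \cite[Conj.~4.1]{zerokernel} and proved in \cite[Thm.~4.1]{ARV}. The linearization used below is the one in \cite{ARV}.

\begin{theorem}
Let $d\geq1$ and $0<k<n$. If $A_0,\ldots,A_{d-1}$ are chosen independently and uniformly from $M_{n,k}(\Fq)$, then
\[
\mathbf{A}(x)=x^dI_{n,k}+x^{d-1}A_{d-1}+\cdots+A_0
\]
is unimodular with probability $\prod_{i=1}^{k}(1-q^{i-n})$.
\end{theorem}

\begin{proof}
Put $r=n(d-1)+k$ and
\[
B=\begin{bmatrix}
0&\cdots&0&-A_0\\
I_n&\cdots&0&-A_1\\
\vdots&\ddots&\vdots&\vdots\\
0&\cdots&I_n&-A_{d-1}
\end{bmatrix}\in M_{nd,r}(\Fq).
\]
Then $B$ is uniformly distributed over the $q^{ndk}$ extensions of the simple map $J_{nd,n}$ to $\langle e_1,\ldots,e_r\rangle$. By Corollary~\ref{cor:steps}, it is simple with probability
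\[
q^{-ndk}\prod_{i=1}^{k}\bigl(q^{nd}-q^{n(d-1)+i}\bigr)=\prod_{i=1}^{k}(1-q^{i-n}).
\]

In view of Proposition~\ref{pr:hautus}, it remains to show that $xI_{nd,r}-B$ is unimodular if and only if $\mathbf{A}(x)$ is. Let $F$ be an algebraic closure of $\Fq$ and let $\lambda\in F$. Write $z\in F^r$ as $(z_0,\ldots,z_{d-2},y)$ with $z_i\in F^n$ and $y\in F^k$, and put $z_{-1}=0$ and $z_{d-1}=I_{n,k}y$. The equation $(\lambda I_{nd,r}-B)z=0$ reads
\[
z_{i-1}=\lambda z_i+A_iy\qquad(0\leq i\leq d-1).
\]
The equations with $i\geq1$ determine $z_{d-2},\ldots,z_0$ linearly from $y$, and the one with $i=0$ then becomes $\mathbf{A}(\lambda)y=0$. So $\lambda I_{nd,r}-B$ and $\mathbf{A}(\lambda)$ have isomorphic kernels for every $\lambda$. The maximal minors of one polynomial matrix therefore have a common root if and only if those of the other do.
\end{proof}

\end{document}
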